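\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{cleveref}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Tangent cones of Schubert varieties and involutions]{Tangent cones of Schubert varieties, involutions, and Billey--Postnikov decompositions}
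\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Different Schubert varieties $X(w)$ often have the same \emph{tangent cone} $C(w)$ at the base point. Panov conjectured in 2011 that this never happens for two involutions. We prove this conjecture for all reductive and Kac--Moody groups, in a stronger form: the equivariant multiplicity of $C(u)$ determines exactly which involutions lie below $u$ in Bruhat order. In the classical types we prove the analogous statement for reduced tangent cones, using \emph{star patterns} of roots. In particular, Bruhat order on involutions is then the inclusion order on their cones. Finally, we show that Billey--Postnikov decompositions produce equal tangent cones in every finite type, and we disprove a conjecture of Fuchs--Kirillov--Morier-Genoud--Ovsienko about which coincidences occur.
\end{abstract}
\maketitle

\section{Introduction}

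Let $G$ be a complex reductive group or a Kac--Moody group, with maximal torus $T$, Borel subgroup $B$, and Weyl group $W$. Every Schubert variety $X(w)=\overline{BwB/B}$ contains the base point $eB$ and is most singular there. The \emph{tangent cone} $C(w)$ is the spectrum of the associated graded ring of the local ring of $X(w)$ at this point. It is a closed $B$-stable subscheme, of dimension $\ell(w)$, of the tangent space to $G/B$. In finite type this tangent space is dual to the nilradical of $\fb$, so the cones $C(w)$ are unions of coadjoint orbits. This led Kirillov \cite{kirillov} to study them.

The cone $C(w)$ does not determine $w$. In finite type we always have $C(w)=C(w^{-1})$, and all Coxeter elements share a single cone \cite{eliseev-panov,fkmo}. Computations in small rank \cite{eliseev-panov} suggested that involutions behave differently.

\begin{conj}[Panov; see \cite{eliseev-ignatyev,bis}]\label{conj:panov}
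If $y,y'\in W$ are distinct involutions, then $C(y)\neq C(y')$ as subschemes of the tangent space to $G/B$.
\end{conj}

This conjecture has been attacked one type at a time. Eliseev--Ignatyev \cite{eliseev-ignatyev} proved it in types $A$, $F_4$, and $G_2$, and Bochkarev--Ignatyev--Shevchenko \cite{bis} in types $B$ and $C$. Ignatyev--Shevchenko proved it for the so-called basic involutions in type $D$ \cite{is-D} and for certain pairs of involutions in type $E$ \cite{is-E}. Most recently, Bondar--Ignatev \cite{bondar-ignatev} took up the question for Kac--Moody groups, working in affine type $\widetilde A$.

Our approach has parallels with the work of Gaetz--Gao \cite{gaetz-gao} on \emph{Billey--Postnikov (BP) decompositions}, the parabolic decompositions $w=w^Jw_J$ which make $X(w)$ a fiber bundle with fiber $X(w_J)$. We isolate the contribution of a parabolic fiber to an invariant of $X(w)$. For a BP decomposition, the equivariant multiplicity of $C(w)$ factors, and the fiber accounts for all of its poles along the roots of $W_J$. An involution is the longest element of a parabolic subgroup which is usually not standard. There is then no bundle, but we show that the most singular term of the multiplicity still detects the fiber. We also trace a failure of product structure to a small star-shaped configuration of roots, resembling the $J$-stars of \cite{gaetz-gao}, and then study a minimal counterexample. This is how we handle reduced cones.

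\subsection{Involutions and equivariant multiplicities}

The $T$-character of the coordinate ring of $C(u)$ determines a rational function $c(u)$ on the Cartan subalgebra $\fh$, the \emph{equivariant multiplicity} (see \Cref{sub:nil-hecke}). For an involution $y$, let $F_y\subset\fh$ be its fixed space, and let $\Delta_y$ be the product of the positive roots $\beta$ with $y\beta=-\beta$. We count the identity as an involution.

\begin{theorem}\label{thm:intro-residue}
Let $G$ be any reductive or Kac--Moody group, let $u\in W$, and let $y\in W$ be an involution. Then $\Delta_y\,c(u)$ restricts to a rational function on $F_y$, and this restriction is nonzero if and only if $y\leq u$.
\end{theorem}

In finite type, the product of $c(u)$ with all the positive roots is the \emph{Kostant--Kumar polynomial} $d(u)$. \Cref{thm:intro-residue} then says that $y\leq u$ if and only if $d(u)$ does not vanish identically on $F_y$. The proofs in \cite{eliseev-ignatyev,bis,is-D,is-E} test $d(u)$ for divisibility by one root at a time. Restricting to all of $F_y$ at once removes the case analysis. It also lets us compare an involution with an arbitrary element.

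\begin{theorem}\label{thm:intro-panov}
Let $G$ be any reductive or Kac--Moody group and let $y\in W$ be an involution. If $u\in W$ and $C(u)\cong C(y)$ as $T$-schemes, then $u=y$. In particular, \Cref{conj:panov} holds in all types.
\end{theorem}

Thus, in finite type, the elements determined by their tangent cones are exactly the involutions. \Cref{thm:intro-residue,thm:intro-panov} are proven in \Cref{sec:residues}.

\subsection{Reduced tangent cones and star patterns}

Tangent cones need not be reduced (\Cref{ex:D4}), so it is a further problem to show that the varieties $C(y)^{\red}$ are distinct. This was known in types $A$ and $C$ \cite{bis} and for basic involutions in type $D$ \cite{is-D}. We settle it in all classical types, and we also determine the inclusions.

\begin{theorem}\label{thm:intro-reduced}
Let $G$ be simple of type $A$, $B$, $C$, or $D$. For an involution $y\in W$ and any $u\in W$, the following are equivalent:
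\begin{enumerate}
\item $y\leq u$;
\item $C(y)\subset C(u)$;
\item $C(y)^{\red}\subset C(u)$.
\end{enumerate}
In particular, $C(u)^{\red}=C(y)^{\red}$ only if $u=y$.
\end{theorem}

We prove \Cref{thm:intro-reduced} in \Cref{sec:reduced}. The equivalence also holds in type $E$ for involutions which avoid the star patterns of \Cref{def:star}. We do not settle the reduced problem in general for the exceptional or infinite types.

\subsection{Coincidences among tangent cones}

Fuchs, Kirillov, Morier-Genoud, and Ovsienko \cite{fkmo} showed that certain \emph{partial transpositions} of permutations preserve the tangent cone. BP decompositions give an analogue in every finite type.

\begin{theorem}\label{thm:intro-flip}
Let $G$ be reductive, let $w=w^Jw_J$ be a BP decomposition, and put $K=\Supp(w^J)\cap J$ and $a=w^Jw_0(K)$. If $K\subset D_L(a)$, then $C(w)=C\big(a^{-1}w_0(K)w_J\big)$.
\end{theorem}

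The same authors proposed a necessary condition for two cones to agree. For $w\in\mathfrak S_n$ and $1\leq i,j<n$, call $(i,j)$ a \emph{pillar} of $w$ if
\[
w(i)\leq j<w(i+1)\qquad\text{and}\qquad w^{-1}(j)\leq i<w^{-1}(j+1).
\]
The pillars are a version of Fulton's essential set.

\begin{conj}[Fuchs--Kirillov--Morier-Genoud--Ovsienko \cite{fkmo}]\label{conj:fkmo}
If $w,w'\in\mathfrak S_n$ have the same tangent cone, then they have the same number of pillars, and the pillars of $w'$, with their entries in the rank matrix, are obtained by transposing some of those of $w$.
\end{conj}

\begin{theorem}\label{thm:intro-counterexample}
\Cref{conj:fkmo} is false. The permutations $465213$ and $456312$ have the same tangent cone, which is reduced, but they have two and three pillars respectively.
\end{theorem}

\Cref{thm:intro-flip,thm:intro-counterexample} are proven in \Cref{sec:coincidences}.

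\section{Preliminaries}

\subsection{Weyl groups and BP decompositions}

We follow \cite{bjorner-brenti} for Coxeter groups and \cite{kumar-book} for Kac--Moody groups. Let $S$ be the set of simple reflections. Let $\fh$ be the real form of the Cartan subalgebra, so that the simple roots $\alpha_s\in\fh^*$ are linearly independent, as are the simple coroots $\alpha_s^\vee\in\fh$. By a \emph{root} we always mean a real root, and $\Phi=\Phi^+\sqcup\Phi^-$ is the set of these. Fix $\rho\in\fh^*$ and $\rho^\vee\in\fh$ with $\langle\rho,\alpha_s^\vee\rangle=\langle\alpha_s,\rho^\vee\rangle=1$ for all $s$, and write $\hgt(\beta)=\langle\beta,\rho^\vee\rangle$. If $\beta\in\Phi^+$ and $v<vs_\beta$, then $v\rho-vs_\beta\rho$ is a positive multiple of the positive root $v\beta$. Hence
\begin{equation}\label{eq:monotone}
\langle v\rho-w\rho,\rho^\vee\rangle>0\qquad\text{whenever }v<w.
\end{equation}

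For $J\subset S$, we write $w=w^Jw_J$ for the parabolic decomposition, with $w_J\in W_J$ and $w^J$ minimal in $wW_J$. We write $w_0(J)$ for the longest element of $W_J$ when this group is finite. The set of simple reflections below $w$ is $\Supp(w)$, and $D_L(w)$ and $D_R(w)$ are the descent sets.

\begin{defin}[See \cite{billey-postnikov,richmond-slofstra}]
The decomposition $w=w^Jw_J$ is a \emph{BP decomposition} if $\Supp(w^J)\cap J\subset D_L(w_J)$.
\end{defin}

We will use Deodhar's criterion in the following form \cite[Prop.~2.5.1, Thm.~2.6.1]{bjorner-brenti}: if $v\not\leq w$, then $v^K\not\leq w$ for some $K=S\setminus\{s\}$. The same holds for cosets on the other side.

\subsection{Involutions}

For an involution $y$, let
\[
\Psi_y\coloneqq\{\beta\in\Phi\mid y\beta=-\beta\},\qquad \Psi_y^+\coloneqq\Psi_y\cap\Phi^+,\qquad \xi_y\coloneqq\rho^\vee+y\rho^\vee\in F_y.
\]
By a theorem of Richardson \cite{richardson}, $y$ is conjugate to an element $w_0(J)$, with $W_J$ finite, which negates every $\alpha_s$ with $s\in J$. The $(-1)$-eigenspace of $w_0(J)$ on $\fh^*$ is the span of these simple roots. Conjugating back gives the following.

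\begin{lemma}\label{lem:involution}
The set $\Psi_y$ is a finite root system, and $y$ is the longest element of its Weyl group with respect to $\Psi_y^+$. A root vanishes identically on $F_y$ if and only if it lies in $\Psi_y$.
\end{lemma}

\subsection{Tangent cones and the nil Hecke ring}\label{sub:nil-hecke}

Let $Q$ be the field of rational functions on $\fh$. Consider the ring $\bigoplus_{v\in W}Q\delta_v$, with $\delta_v\delta_{v'}=\delta_{vv'}$ and $\delta_vf=(vf)\delta_v$. The elements $\partial_s\coloneqq\alpha_s^{-1}(\delta_e-\delta_s)$ square to zero and satisfy the braid relations \cite{kostant-kumar}. For a reduced word $u=s_1\cdots s_\ell$, we may therefore define $c_{u,v}\in Q$ by
\[
\partial_{s_1}\cdots\partial_{s_\ell}=\sum_{v\in W}c_{u,v}\,\delta_v,
\]
and we set $c(u)\coloneqq c_{u,e}$. These differ from the functions of \cite{kostant-kumar} by the sign $(-1)^{\ell(u)}$. Multiplying on the right by $\partial_s$ gives
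\begin{equation}\label{eq:recursion}
c_{us,v}=\frac{c_{u,v}+c_{u,vs}}{v\alpha_s}\qquad\text{if }us>u.
\end{equation}
It follows that $c_{u,v}$ is homogeneous of degree $-\ell(u)$, that it vanishes unless $v\leq u$, and that
\begin{equation}\label{eq:diagonal}
c_{v,v}=(-1)^{\ell(v)}\prod_{\beta\in\Phi^+\cap v\Phi^-}\beta^{-1}.
\end{equation}
We also have $\partial_s\lambda=(s\lambda)\partial_s+\langle\lambda,\alpha_s^\vee\rangle$ for $\lambda\in\fh^*$. Moving $\rho$ from right to left through $\partial_{s_1}\cdots\partial_{s_\ell}$ and taking the coefficient of $\delta_v$ gives the Chevalley formula
\begin{equation}\label{eq:chevalley}
(v\rho-u\rho)\,c_{u,v}=\sum_{\beta\in\Phi^+:\ us_\beta\lessdot u}\langle\rho,\beta^\vee\rangle\,c_{us_\beta,v},
\end{equation}
in which every coefficient $\langle\rho,\beta^\vee\rangle$ is positive.

The link with geometry is the following theorem. The weights $\nu$ in it are nonnegative sums of simple roots.

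\begin{theorem}[Kumar {\cite[Thm.~2.2]{kumar-nil-hecke}, \cite[\S12.1]{kumar-book}}]\label{thm:kumar}
Let $h\in\fh$ satisfy $\alpha_s(h)>0$ for all $s\in S$. Then, as $t\to0^+$,
\[
\sum_\nu\dim\big(\mathbb C[C(u)]_\nu\big)\,e^{-t\nu(h)}\sim c(u)(h)\,t^{-\ell(u)}.
\]
In particular, the $T$-character of $\mathbb C[C(u)]$ determines $\ell(u)$ and $c(u)$.
\end{theorem}

When $G$ is reductive, we identify the tangent space $\fg/\fb$ with $\fn^-=\bigoplus_{\alpha\in\Phi^-}\fg_\alpha$. The tangent cone of $\overline{BwB}$ at $1\in G$ is the preimage of $C(w)$ in $\fg$. Inversion carries $\overline{BwB}$ to $\overline{Bw^{-1}B}$ and acts on $\fg$ by $-1$, which explains the equality $C(w)=C(w^{-1})$.

\subsection{Root system conventions}

In type $A_{n-1}$ the simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<n$. In types $B_n$, $C_n$, and $D_n$ we add $\alpha_n=e_n$, $2e_n$, and $e_{n-1}+e_n$ respectively. A positive root is \emph{supported on} $s$ if $\alpha_s$ occurs in its expansion in simple roots.

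\section{Residues along the fixed space of an involution}\label{sec:residues}

\subsection{The model case of a BP decomposition}

In this subsection $G$ is reductive. Let $P_J$ be the standard parabolic subgroup for $J\subset S$, with Levi subgroup $L_J$. Write $\fn^-=\fn^{J}\oplus\fn_J$, where $\fn_J$ is spanned by the negative root spaces of $L_J$ and $\fn^J$ by the remaining ones. For $v$ minimal in $vW_J$, let $C^J(v)\subset\fn^J$ be the tangent cone of $X^J(v)\coloneqq\overline{BvP_J/P_J}$ at the base point. The next statement is a local form of the bundle structure of \cite{richmond-slofstra}.

\begin{prop}\label{prop:product}
If $w=w^Jw_J$ is a BP decomposition, then $C(w)=C^J(w^J)\times C(w_J)$ as subschemes of $\fn^J\oplus\fn_J$.
\end{prop}
\begin{proof}
Let $I=\Supp(w^J)$ and $K=I\cap J$. Put $U^J=\exp(\fn^J)$ and $U_J=\exp(\fn_J)$. The map $(g,g')\mapsto gg'B$ is a chart $U^J\times U_J\to G/B$ whose differential at the origin is the identity. Let
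\[
Y=\{g\in U^J\mid gP_J\in X^J(w^J)\},\qquad Y'=\{g'\in U_J\mid g'B\in X(w_J)\}.
\]
Since $X^J(w^J)\subset L_IP_J/P_J$, we have $Y\subset L_I$. So a dense set of $g\in Y$ can be written as $g=bw^Jp$ with $b\in B\cap L_I$ and $p\in P_J\cap L_I\subset P_K$. Because $K\subset D_L(w_J)$, the group $P_K$ stabilizes $X(w_J)$. Hence $gX(w_J)\subset Bw^JX(w_J)\subset X(w)$.

Thus $Y\times Y'$ is contained in the intersection of $X(w)$ with the chart. Both are irreducible closed subvarieties of dimension $\ell(w)$, so they are equal. Now take tangent cones.
\end{proof}

In this situation $c(w)$ is the product of $c(w_J)$ with a function having no poles along roots of $L_J$. These poles are as bad as possible when the fiber is the whole flag variety of $L_J$, since $c(w_0(J))$ is the reciprocal of the product of the positive roots of $L_J$. We now extract the corresponding top polar coefficient for the subsystem $\Psi_y$. Restriction to such subsystems is the pattern map of \cite{billey-postnikov,billey-braden}.

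\subsection{Residues}

For the rest of this section, $G$ is any reductive or Kac--Moody group. The following properties of the nil Hecke ring are known (see \cite{dyer,gkv}), and we include the short proof.

\begin{lemma}\label{lem:poles}
Let $u,v\in W$ and $\beta\in\Phi^+$.
\begin{enumerate}
\item The function $c_{u,v}$ is a polynomial divided by a product of distinct positive roots.
\item The function $c_{u,v}+c_{u,s_\beta v}$ has no pole along $\beta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:recursion}, all poles lie along roots. Let $\cO$ be the local ring of the hyperplane $\beta=0$. We show, by induction on $\ell(u)$, that $c_{u,v}\in\beta^{-1}\cO$ and $c_{u,v}+c_{u,s_\beta v}\in\cO$ for all $v$. This is clear for $u=e$. Assume it for $u$, let $us>u$, and put
\[
\gamma=v\alpha_s,\qquad f=c_{u,v}+c_{u,vs},\qquad f'=c_{u,s_\beta v}+c_{u,s_\beta vs}.
\]
Then $c_{us,v}=f/\gamma$ and $c_{us,s_\beta v}=f'/(s_\beta\gamma)$.

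If $\gamma=\pm\beta$, then $vs=s_\beta v$. So $f=f'\in\cO$ and $s_\beta\gamma=-\gamma$, and both claims follow. Otherwise $\gamma$ and $s_\beta\gamma$ are units of $\cO$ which are congruent modulo $\beta$. By induction $f,f'\in\beta^{-1}\cO$ and $f+f'\in\cO$. Hence $c_{us,v}\in\beta^{-1}\cO$, and
\[
c_{us,v}+c_{us,s_\beta v}=\frac{f+f'}{\gamma}+f'\Big(\frac1{s_\beta\gamma}-\frac1\gamma\Big)\in\cO.\qedhere
\]
\end{proof}

Fix an involution $y$. Let $\cO_y\subset Q$ be the ring of functions that can be written with a denominator not vanishing identically on $F_y$. By \Cref{lem:involution}, the roots outside $\Psi_y$ are units of $\cO_y$. So \Cref{lem:poles}(1) gives $\Delta_yc_{u,v}\in\cO_y$, and we may define
\[
\Res_yc_{u,v}\coloneqq(\Delta_yc_{u,v})\big|_{F_y}.
\]

\begin{prop}\label{prop:transport}
For all $u\in W$ we have $\Res_yc(u)=(-1)^{\ell(y)}\Res_yc_{u,y}$.
\end{prop}
\begin{proof}
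Let $\beta\in\Psi_y^+$ and $v\in W$. By \Cref{lem:poles}, the denominator of $c_{u,v}+c_{u,s_\beta v}$ is a product of distinct positive roots other than $\beta$. Therefore $\Delta_y(c_{u,v}+c_{u,s_\beta v})\in\beta\cO_y$. Since $\beta$ vanishes on $F_y$, we get $\Res_yc_{u,s_\beta v}=-\Res_yc_{u,v}$. By \Cref{lem:involution}, $y$ is a product of such reflections $s_\beta$, and the number of factors has the parity of $\ell(y)$.
\end{proof}

It remains to rule out cancellation in $\Res_yc_{u,y}$. We do this by evaluating at the point $\xi_y$.

\begin{lemma}\label{lem:positive}
If $y\leq u$, then $r_u\coloneqq c_{u,y}/c_{y,y}$ is regular and positive at $\xi_y$.
\end{lemma}
\begin{proof}
We induct on $\ell(u)$, starting from $r_y=1$. Let $u>y$. Since $y^2=e$, we have
\[
\langle y\rho-u\rho,\xi_y\rangle=\langle y\rho-u\rho,\rho^\vee\rangle+\langle\rho-yu\rho,\rho^\vee\rangle.
\]
Both terms are positive by \eqref{eq:monotone}, because $y<u$ and $e<yu$. By \eqref{eq:chevalley}, $(y\rho-u\rho)\,r_u$ is a positive linear combination of the $r_{u'}$ with $y\leq u'\lessdot u$. There is at least one such $u'$, so the claim follows.
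\end{proof}

\begin{proof}[Proof of \Cref{thm:intro-residue}]
We have seen that $\Res_yc(u)$ is defined. If $y\not\leq u$, then $c_{u,y}=0$, so $\Res_yc(u)=0$ by \Cref{prop:transport}.

Suppose that $y\leq u$. Since $\Psi_y^+\subset\Phi^+\cap y\Phi^-$, formula \eqref{eq:diagonal} shows that $\Delta_yc_{y,y}$ is, up to sign, the reciprocal of a product of roots outside $\Psi_y$. It is therefore a unit of $\cO_y$. By \Cref{lem:positive}, $r_u$ is regular and nonzero at $\xi_y\in F_y$, so it is also a unit of $\cO_y$. Thus $\Delta_yc_{u,y}=(\Delta_yc_{y,y})\,r_u$ has nonzero restriction to $F_y$, and \Cref{prop:transport} finishes the proof.
\end{proof}

\begin{proof}[Proof of \Cref{thm:intro-panov}]
By \Cref{thm:kumar}, we have $c(u)=c(y)$ and $\ell(u)=\ell(y)$. By \Cref{thm:intro-residue}, $\Res_yc(y)\neq0$. So $\Res_yc(u)\neq0$, and the same theorem gives $y\leq u$. As the lengths agree, $u=y$.
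\end{proof}

\begin{ex}
In $\mathfrak S_4$, with roots $t_i-t_j$, the two singular Schubert varieties are indexed by incomparable involutions. Their Kostant--Kumar polynomials are $d(3412)=(t_1-t_4)^2$ and $d(4231)=t_1+t_2-t_3-t_4$. The fixed spaces are $F_{3412}=\{t_1=t_3,\ t_2=t_4\}$ and $F_{4231}=\{t_1=t_4\}$. Each polynomial is nonzero on its own fixed space and vanishes on the other.
\end{ex}

\section{Reduced tangent cones}\label{sec:reduced}

In this section $G$ is semisimple, and we use the chart $v\mapsto\exp(v)B$ from $\fn^-$ to $G/B$. For a closed subvariety $Y\subset G/B$ through the base point, the closed points of its tangent cone are the limits of sequences $v_k\in\fn^-$ such that $\exp(\epsilon_kv_k)B\in Y$ for some nonzero complex numbers $\epsilon_k\to0$ \cite{whitney}.

\subsection{Transverse involutions}

Let $y$ be an involution, and let $L_y\supset T$ be the connected reductive subgroup with root system $\Psi_y$. The variety $Z_y\coloneqq L_yB/B$ is the flag variety of $L_y$. Its tangent space at the base point is
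\[
\fn_y\coloneqq\bigoplus_{\beta\in\Psi_y^+}\fg_{-\beta}.
\]
By \Cref{lem:involution}, $Z_y$ is the closure of the $(B\cap L_y)$-orbit of $yB$. Hence $Z_y\subset X(y)$ and
\begin{equation}\label{eq:linear-space}
\fn_y\subset C(y)^{\red}.
\end{equation}
Suitable points of $\fn_y$ were used by Ignatyev \cite{ignatyev} to attach coadjoint orbits to involutions. We want to show that $\fn_y\subset C(u)$ forces $y\leq u$.

\begin{defin}
Let $A_y$ be the sum of $\fn_y$ and the spaces $\fg_\alpha$ with $\alpha\in\Phi^-$ and $\alpha(\xi_y)<0$. We say that $y$ is \emph{transverse} if there exists $x\in\fn_y$ such that
\begin{equation}\label{eq:transverse}
\fg=\fb+[\fb,x]+A_y.
\end{equation}
\end{defin}

\begin{prop}\label{prop:contract}
If $y$ is transverse and $\fn_y\subset C(u)$, then $y\leq u$.
\end{prop}
\begin{proof}
Let $x\in\fn_y$ satisfy \eqref{eq:transverse}. Choose $v_k\to x$ and nonzero $\epsilon_k\to0$ with $\exp(\epsilon_kv_k)B\in X(u)$. For $b\in B$ near $1$ and $v\in\fn^-$ near $0$, define $\phi(b,v)\in\fn^-$ by $b\exp(v)B=\exp(\phi(b,v))B$. Since $\phi(b,0)=0$, the function
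\[
\psi(b,v,\epsilon)\coloneqq\epsilon^{-1}\phi(b,\epsilon v)
\]
extends holomorphically to $\epsilon=0$, where it equals $\Ad(b)v$ modulo $\fb$. By \eqref{eq:transverse}, the map $(b,a,\epsilon)\mapsto(\psi(b,a,\epsilon),\epsilon)$, defined near $(1,x,0)\in B\times A_y\times\mathbb C$, is a submersion to $\fn^-\times\mathbb C$ at that point. So for large $k$ we may write $v_k=\psi(b_k,a_k,\epsilon_k)$, with $b_k\in B$, $a_k\in A_y$, and $a_k\to x$. As $X(u)$ is $B$-stable, it contains $\exp(\epsilon_ka_k)B$.

Now act by $\exp(t\xi_y)\in T$ and let $t\to+\infty$. This fixes $\fn_y$ and contracts the other root spaces in $A_y$ to zero. Hence $\exp(\epsilon_ka_k')B\in X(u)\cap Z_y$, where $a_k'$ is the component of $a_k$ in $\fn_y$. Since $a_k'\to x$, the point $x$ lies in the tangent cone of $X(u)\cap Z_y$.

Condition \eqref{eq:transverse} holds on a nonempty Zariski open subset of $\fn_y$, so this tangent cone contains all of $\fn_y$. Therefore $X(u)\cap Z_y$ has the same dimension as the irreducible variety $Z_y$. It follows that $yB\in Z_y\subset X(u)$.
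\end{proof}

\subsection{Star patterns}

In this subsection $\Phi$ is simply laced, with $(\alpha,\alpha)=2$ for all roots. Suppose that $y=s_{\beta_1}\cdots s_{\beta_m}$ for pairwise orthogonal positive roots $\beta_i$. Then $\Psi_y$ consists of the roots in their span. The following configurations have the same shape as the three-armed $J$-stars of \cite{gaetz-gao}.

\begin{defin}\label{def:star}
A \emph{star} for $\beta_1,\ldots,\beta_m$ consists of a root $\gamma\in\Phi^+\setminus\Psi_y$ and a set $I$ of three indices such that
\[
\gamma-\beta_i\in\Phi^+\qquad\text{and}\qquad\gamma-\beta_i-\beta_j\in\Phi^-
\]
for all distinct $i,j\in I$.
\end{defin}

\begin{lemma}\label{lem:star}
If there is no star for $\beta_1,\ldots,\beta_m$, then \eqref{eq:transverse} holds for $x=x_1+\cdots+x_m$, for any nonzero $x_i\in\fg_{-\beta_i}$.
\end{lemma}
\begin{proof}
Let $\alpha\in\Phi^-\setminus\Psi_y$ satisfy $\alpha(\xi_y)\geq0$. We must show that $\fg_\alpha\subset\fb+[\fb,x]$. Let $I=\{i\mid(\alpha,\beta_i)\neq0\}$. The projection of $\alpha$ to the span of the $\beta_i$ has squared length $|I|/2$. This is less than $2$, so $|I|\leq3$. The orbit of $\alpha$ under the group generated by the $s_{\beta_i}$ is a cube of roots
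\[
\Omega=\Big\{\mu+\tfrac12\sum_{i\in I}\varepsilon_i\beta_i\ \Big|\ \varepsilon_i=\pm1\Big\},
\]
where $\mu$ is orthogonal to every $\beta_i$. The involution $y$ acts on $\Omega$ as the antipodal map. For $\alpha'\in\Omega$ we have
\[
\hgt(\alpha')+\hgt(y\alpha')=\alpha'(\xi_y)=\alpha(\xi_y)\geq0.
\]
So two antipodal vertices are never both negative, and in particular $I\neq\emptyset$. Also, a negative vertex stays negative when some $\varepsilon_i$ is lowered.

We claim that, for some $i\in I$, every vertex with $\varepsilon_i=1$ is positive. Suppose not. Write $-\gamma$ for the vertex with all $\varepsilon_i=-1$. Then $-\gamma$ and all of the vertices $-\gamma+\beta_i$ for $i\in I$ are negative. If $|I|\leq2$, two of these are antipodal, which is impossible. If $|I|=3$, their antipodes $-\gamma+\beta_i+\beta_j$ are positive, and we have found a star. This proves the claim.

For such an index $i$, the negative root $\alpha$ has $\varepsilon_i=-1$, and $\alpha+\beta_i\in\Phi^+$. Take a nonzero $z\in\fg_{\alpha+\beta_i}\subset\fb$. Then $[z,x_i]$ spans $\fg_\alpha$. For $j\neq i$, the bracket $[z,x_j]$ is either zero or lies in the root space of a vertex of $\Omega$ with $\varepsilon_i=1$, and so it lies in $\fb$. Hence $\fg_\alpha\subset\fb+[\fb,x]$.
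\end{proof}

\begin{ex}\label{ex:D4}
In type $D_4$, the involution $y=w_0s_2$ is the product of the reflections in $e_1+e_4$, $e_1-e_4$, and $e_2+e_3$. These form a star with the highest root $\theta=e_1+e_2$. Here $\theta$ is the second fundamental weight, so the divisor $X(y)$ is the zero scheme of $g\mapsto\kappa(\Ad(g)z_\theta,z_\theta)$, where $z_\theta$ spans $\fg_\theta$ and $\kappa$ is the Killing form. The only way to write $2\theta$ as a sum of at most two positive roots is $\theta+\theta$. So the lowest order term of this function in our chart is a nonzero multiple of the square of the coordinate on $\fg_{-\theta}$. Thus $C(y)$ is a double hyperplane.
\end{ex}

\subsection{Minimal counterexamples}

Stars do occur in types $B$ and $D$, but we show that they cannot occur in a minimal counterexample to \Cref{thm:intro-reduced}. The first lemma holds in any finite type.

\begin{lemma}\label{lem:minimal}
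Let $u\in W$, and let $y$ be minimal in Bruhat order among the involutions with $y\not\leq u$. Then every $\beta\in\Psi_y^+$ is supported on every $s\in D_R(y)$.
\end{lemma}
\begin{proof}
Apply Deodhar's criterion on the right and then on the left. This gives maximal proper subsets $I,K\subset S$ such that the minimal element of $W_IyW_K$ is not below $u$. So no element of this double coset is below $u$. By the choice of $y$, the double coset contains no involution $y'<y$.

Suppose that $\beta\in\Psi_y^+$ is not supported on $s\in D_R(y)$, and let $J=S\setminus\{s\}$. Then $s_\beta\in W_J$, and $s_\beta y=ys_\beta$ is an involution less than $y$. It lies in $W_IyW_K$ if $I=J$ or $K=J$. So neither of these holds, and $s\in I\cap K$. Now $sy$ (if $s$ commutes with $y$) or $sys$ (if it does not) is an involution less than $y$ lying in $W_IyW_K$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:classical}
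Let $G$ be simple of classical type, and let $y$ be an involution such that every $\beta\in\Psi_y^+$ is supported on every $s\in D_R(y)$. Then $y$ is transverse.
\end{lemma}
\begin{proof}
Note that a star has $(\gamma,\beta_i)=1$ for all three $i\in I$.

\smallskip
\textbf{Type $A$.} Take the $\beta_i$ to be the roots of the transpositions of $y$. Their sets of nonzero coordinates are disjoint, so any root is orthogonal to all but at most two of them. There is no star, and \Cref{lem:star} applies.

\smallskip
\textbf{Type $D_n$.} For each pair $b<c$ with $ye_b=\pm e_c$, take the root $e_b\mp e_c$. The number of indices $a$ with $ye_a=-e_a$ is even. Match them in pairs $a<d$, and for each pair take both $e_a+e_d$ and $e_a-e_d$. These roots $\beta_i$ are pairwise orthogonal, and the product of their reflections is $y$.

Suppose that there is a star. Since $\gamma\notin\Psi_y$, at most one of its two coordinates is negated by $y$. So the three roots of the star must be $e_a+e_d$, $e_a-e_d$, and some $\beta=e_b\pm e_c$ of the first kind. Pairing with the first two gives $\gamma=e_a+\gamma'$, where $\gamma'=\pm e_q$. Pairing with $\beta$ gives $\gamma'-\beta=\pm e_{q'}$, where $\{q,q'\}=\{b,c\}$. The conditions of \Cref{def:star} now read
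\[
\gamma'\pm e_d\in\Phi^+,\quad \gamma'-e_a\in\Phi^-,\quad (\gamma'-\beta)\pm e_d\in\Phi^-,\quad e_a+(\gamma'-\beta)\in\Phi^+,
\]
for both choices of sign. The first two give $\gamma'=e_q$ with $a<q<d$. The last two give $\gamma'-\beta=-e_{q'}$ with $a<q'<d$. Hence
\begin{equation}\label{eq:bad}
a<b<c<d,\qquad ye_a=-e_a,\qquad ye_b=-e_c,\qquad \beta=e_b+e_c.
\end{equation}
Then $y(e_a-e_b)=e_c-e_a$ is negative, so $s_i\in D_R(y)$ for some $a\leq i<b$. But $\beta\in\Psi_y^+$ is not supported on $s_i$, contrary to our hypothesis. So there is no star, and \Cref{lem:star} applies.

\smallskip
\textbf{Types $B_n$ and $C_n$.} Write $\fg=\widetilde\fg^\sigma$, where $\sigma$ is the pinned diagram automorphism of order two of the Lie algebra $\widetilde\fg$ of type $D_{n+1}$ or $A_{2n-1}$ respectively. Then $W$ is the group of $\sigma$-fixed elements of the Weyl group of $\widetilde\fg$, and the two algebras have the same $\rho^\vee$, hence the same $\xi_y$. Choose roots $\beta_i$ of $\widetilde\fg$ for $y$ as above.

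In $A_{2n-1}$ these roots are all of the positive roots negated by $y$, so $\sigma$ permutes them, and there is no star. In $D_{n+1}$ the automorphism $\sigma$ negates $e_{n+1}$, and $ye_{n+1}=\pm e_{n+1}$, so again $\sigma$ permutes the $\beta_i$. A star would give \eqref{eq:bad} with $c\leq n$. Then $e_a-e_b$ and $e_b+e_c$ are roots of $B_n$, and we reach the same contradiction as before.

In both cases $\sigma$ acts trivially on the root spaces of $\sigma$-fixed roots. So we may choose $x=\sum x_i$ to be fixed by $\sigma$, and then $x\in\fn_y$. By \Cref{lem:star}, we have $\widetilde\fg=\widetilde\fb+[\widetilde\fb,x]+\widetilde A_y$. Averaging over $\sigma$ gives $\fg=\fb+[\fb,x]+\widetilde A_y^\sigma$. Since $\widetilde A_y^\sigma\subset A_y$, the involution $y$ is transverse.
\end{proof}

\begin{proof}[Proof of \Cref{thm:intro-reduced}]
If $y\leq u$, then $X(y)\subset X(u)$, so (1) implies (2). Clearly (2) implies (3). Assume (3), and suppose that $y\not\leq u$. Choose an involution $y'\leq y$ which is minimal subject to $y'\not\leq u$. By \Cref{lem:minimal} and \Cref{lem:classical}, $y'$ is transverse. By \eqref{eq:linear-space},
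\[
\fn_{y'}\subset C(y')^{\red}\subset C(y)^{\red}\subset C(u).
\]
\Cref{prop:contract} now gives $y'\leq u$, a contradiction. This proves the equivalence. Finally, if $C(u)^{\red}=C(y)^{\red}$, then $y\leq u$, and comparing dimensions gives $u=y$.
\end{proof}

\begin{remark}
In type $E$, suppose that $y$ is a product of reflections in orthogonal positive roots having no star. Then \eqref{eq:linear-space}, \Cref{prop:contract}, and \Cref{lem:star} show that the three conditions of \Cref{thm:intro-reduced} are equivalent for $y$ and any $u$.
\end{remark}

\section{Coincidences among tangent cones}\label{sec:coincidences}

\subsection{Inverting the base of a BP decomposition}

\begin{proof}[Proof of \Cref{thm:intro-flip}]
Let $I=\Supp(w^J)$, so that $K=I\cap J$ and $a\in W_I$. Then $a=w^J\cdot w_0(K)$ is a BP decomposition with respect to $J$. Put $v=a^{-1}w_0(K)\in W_I$. Since $K\subset D_R(a^{-1})$, the element $v$ has no right descent in $K$. Its support lies in $I$, so it has no right descent in $J$ either. Hence $a^{-1}=v\cdot w_0(K)$ and $v\cdot w_J$ are also BP decompositions with respect to $J$. By \Cref{prop:product},
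\[
C^J(w^J)\times C(w_0(K))=C(a)=C(a^{-1})=C^J(v)\times C(w_0(K)),
\]
so $C^J(w^J)=C^J(v)$. Applying \Cref{prop:product} to $w^J\cdot w_J$ and to $v\cdot w_J$ gives $C(w)=C(vw_J)$.
\end{proof}

\begin{ex}
Let $w=354621$ and $J=\{s_4,s_5\}$. Then $w^J=354126$, $w_J=w_0(J)$, $K=\{s_4\}$, and $a=354216$. As $s_4\in D_L(a)$, we obtain $C(354621)=C(541632)$. These two permutations are not conjugate, since their cycle types are $(4,2)$ and $(3,3)$.
\end{ex}

\subsection{A coincidence that changes the number of pillars}

\begin{proof}[Proof of \Cref{thm:intro-counterexample}]
Let $w=465213$ and $w'=456312$. Both have length $11$. The pillars of $w$ are $(1,4)$ and $(5,2)$, while those of $w'$ are $(1,4)$, $(2,5)$, and $(5,1)$. Let $E_\bullet$ be the standard flag in $\mathbb C^6$. The following conditions are closed and $B$-stable, and they hold at the points $wB$ and $w'B$ respectively. Therefore
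\begin{align*}
X(w)&\subset Y\coloneqq\{V_\bullet\mid V_1\subset E_4,\ E_2\subset V_5\},\\
X(w')&\subset Y'\coloneqq\{V_\bullet\mid V_1\subset E_4,\ V_2\subset E_5,\ E_1\subset V_5\}.
\end{align*}

Near the base point, $V_i$ is the span of the first $i$ columns of a lower unitriangular matrix $g$. As coordinates on this chart, take the ten entries $g_{ij}$ with $j<i\leq5$ together with $z_j\coloneqq(g^{-1})_{6j}$ for $1\leq j\leq5$. The last row of $g^{-1}g=1$ gives
\[
-g_{61}=z_1+z_2g_{21}+q+z_5g_{51},\qquad -g_{62}=z_2+r,
\]
where $q=z_3g_{31}+z_4g_{41}$ and $r=z_3g_{32}+z_4g_{42}+z_5g_{52}$. Note that $E_j\subset V_5$ if and only if $z_1=\cdots=z_j=0$.

In this chart, $Y$ is defined by $g_{51}=g_{61}=z_1=z_2=0$, that is, by the ideal
\[
\mathcal I=(g_{51},\,z_1,\,z_2,\,q).
\]
This ideal is homogeneous and prime, and it defines a variety of dimension $11$. So it is the ideal of $X(w)$ in the chart, and also the ideal of $C(w)$.

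The locus $Y'$ is defined by $g_{51}=g_{61}=g_{62}=z_1=0$, that is, by the ideal
\[
(g_{51},\,z_1,\,z_2+r,\,q-g_{21}r).
\]
The first three generators cut out a copy of $\mathbb C^{12}$, whose tangent space at the origin is $g_{51}=z_1=z_2=0$. The last generator is linear in $g_{31}$, with coefficient $z_3$, and it is not divisible by $z_3$. So it is irreducible. Thus this ideal is also prime of dimension $11$, and it is the ideal of $X(w')$ in the chart. The lowest order term of $q-g_{21}r$ is $q$. Hence $C(w')$ is defined by $\mathcal I$ as well.
\end{proof}

\end{document}
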